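\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{ttt}[theo]{}
\newtheorem{nota}[theo]{Notation}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Pb}{{\mathbf P}}

\begin{document}

\title[Real multiplication on the Elsenhans--Jahnel surfaces]
{An elementary proof of real multiplication for the
Elsenhans--Jahnel $K3$~surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elsenhans and Jahnel showed that certain members of an explicit family
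$X^{(2,t)}$ of $K3$~surfaces have geometric Picard rank~$16$ and real
multiplication by~$\bbQ(\sqrt2)$. We prove this for every rational
$t\neq0$, by a change of variables and a $2$-descent. The proof uses
neither $l$-adic cohomology nor point counting, and all calculations can
be done by hand.
\end{abstract}

\maketitle

\section{Introduction}

That the elliptic curve $y^2=x^3-x$ has complex multiplication can be seen
from its equation: the automorphism $(x,y)\mapsto(-x,iy)$ multiplies the
regular differential by~$i$. Real multiplication on a $K3$~surface is
harder to see. Here, an endomorphism of the Hodge structure has to
multiply the regular $2$-form by a real irrational number, which no
automorphism of a projective $K3$~surface does.

The first explicit examples are due to A.-S.~Elsenhans and
J.~Jahnel~\cite{EJ14}. For $t\in\bbQ^*$, let $X^{(2,t)}$ be the
$K3$~surface obtained as the minimal resolution of the double plane
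$w^2=q_1q_2q_3$, where
\begin{equation}
\label{family}
\begin{aligned}
q_1&=(\tfrac18t^2-\tfrac12t+\tfrac14)y^2+(t^2-2t+2)yz+(t^2-4t+2)z^2,\\
q_2&=(\tfrac18t^2+\tfrac12t+\tfrac14)x^2+(t^2+2t+2)xz+(t^2+4t+2)z^2,\\
q_3&=(x+y)(2x+t^2y).
\end{aligned}
\end{equation}
Their main result \cite[Theorem~6.6]{EJ14} states that $X^{(2,t)}$ has
geometric Picard rank~$16$ and real multiplication by $\bbQ(\sqrt2)$,
provided that $t\equiv1$ modulo $17$ and modulo~$23$.\medskip

\noindent
{\em The arithmetic approach of Elsenhans and Jahnel.}\hskip3mm
The original proof begins by counting the points of the reductions at all
primes $p\equiv3,5\pmod 8$. Chebotarev's theorem and the Mumford--Tate
conjecture, which is known for $K3$~surfaces, then show that the
endomorphism field is larger than~$\bbQ$. The rank and the field are found
from machine counts over $\bbF_{17^j}$ and $\bbF_{23^j}$, $j=1,2,3$, using
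the Tate conjecture, the Artin--Tate formula, and a theorem of F.~Charles.
Building on this, the same authors later proved that $\bbQ(\sqrt2)$ acts
throughout the family \cite[Example~5.1]{EJ23}.\medskip

\noindent
{\em Dihedral covers.}\hskip3mm
If a dihedral group acts on a variety and $\alpha$ is a rotation, then
$\alpha+\alpha^{-1}$ acts on the cohomology of the quotient by a
reflection. This is a well-known source of Jacobians with real
multiplication, see W.~Tautz, J.~Top, and A.~Verberkmoes~\cite{TTV} and
J.-F.~Mestre~\cite{Me}. B.~van Geemen and M.~Sch\"utt
\cite[Sections~4 and~5]{GS} applied it to $K3$~surfaces, with rotations of
orders $5$, $7$, $9$, and~$11$. Using isogenies instead, they also
constructed a family whose very general member has Picard rank~$10$ and
real multiplication by $\bbQ(\sqrt2)$ \cite[Proposition~6.2]{GS}. Such
constructions produce endomorphisms. For an individual surface, one still
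has to find the Picard rank and to rule out complex multiplication.

\begin{ttt}
{\bf The results.}
We show that $X^{(2,t)}$ has geometric Picard rank~$16$ and real
multiplication by $\bbQ(\sqrt2)$ for {\em every\/} $t\in\bbQ^*$
[Theorem~\ref{main}]. To our knowledge, the rank had not been determined
in this generality. The proof relies only on the standard facts listed in
Section~\ref{sec_back}. For the values of $t$ not covered by~\cite{EJ14},
we use, in addition, that $1$ and $2$ are not congruent numbers.

The point counts of \cite[Theorems~5.12 and~6.3]{EJ14} play no role in the
argument. As they follow quickly from the same change of variables, we
reprove them in an appendix.\medskip

\noindent
{\em The method.}\hskip3mm
We start from the elliptic fibration used in~\cite{EJ14} and bring it into
the form
$$\eta^2=(s+2)(\xi-k)\big(\xi^2-(s^2-2)^2\big),$$
for a constant $k$ [Proposition~\ref{normal}]. For $s=u^2+u^{-2}$, the
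factor $s+2$ is a square and the rest depends only on~$u^8$. Thus, the
dihedral construction applies, with a rotation of order eight. It makes
$\sqrt2$ act on the cohomology, and also on the Mordell--Weil group
[Section~\ref{sec_op}].

The second action is what determines the Picard rank. If the rank were
larger than $16$, the Mordell--Weil group would span a line over
$\bbQ(\sqrt2)$, on which the absolute Galois group of $\bbQ(\sqrt2)$ could
act only by signs. So there would be a section of infinite order on a
constant quadratic twist, and a $2$-descent excludes this for all twists
at once [Proposition~\ref{descent}]. The idea of using the Galois action
to reduce to descents on constant twists occurs already in the work of
J.\,W.\,S.~Cassels, W.\,J.~Ellison, and A.~Pfister~\cite{CEP}.
\end{ttt}

\section{Some background on $K3$~surfaces and elliptic curves}
\label{sec_back}

\begin{ttt}
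\label{hodge}
{\em Hodge structures.}\hskip3mm
Let $X$ be a complex projective $K3$~surface and $\omega\neq0$ a regular
$2$-form. One has $H^2(X,\bbQ)=(\Pic X\otimes\bbQ)\oplus T$, for $T$ the
transcendental part, and $T_\bbC$ contains $\omega$
and~$\overline\omega$. By Yu.\,G.~Zarhin \cite[Section~1]{Za}, cf.\
\cite[Chapter~3]{Hu}, the Hodge structure $T$ is irreducible and
$E:=\End(T)$ is a totally real field or a CM field. We embed $E$ into
$\bbC$ by its action on~$\omega$. One says that $X$ has {\em real
multiplication by\/} $E$ if $E\neq\bbQ$ is totally real. For a surface
over $\bbQ$, this refers to the base extension to~$\bbC$.

As $T$ is irreducible and not of type $(1,1)$, every endomorphism of the
Hodge structure $H^2(X,\bbQ)$ maps $T$ to itself.
\end{ttt}

\begin{ttt}
\label{ellsurf}
{\em Elliptic surfaces\/} \cite[Chapters~5 and~6]{SS}.\hskip3mm
Let $r_1,r_2,r_3\in\Qbar[s]$ be of degree at most four. Suppose that their
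three differences, viewed as binary quartic forms, have only simple zeroes
on~$\Pb^1$. Then the relatively minimal elliptic surface given by
$Y^2=\prod_j(Z-r_j)$ is a $K3$~surface with regular $2$-form
$ds\wedge dZ/Y$. Its singular fibers are of type ${\rm I}_2$ where exactly
one difference vanishes, and of type ${\rm I}_0^*$ where all three do. The
group $M$ of sections is finitely generated, and by the Shioda--Tate
formula the Picard rank is
$$2+\#\{\text{fibers of type }{\rm I}_2\}
+4\,\#\{\text{fibers of type }{\rm I}_0^*\}+\rk M .$$
\end{ttt}

\begin{ttt}
\label{ellcurve}
{\em Elliptic curves.}\hskip3mm
Let $C\colon Y^2=\prod_j(Z-r_j)$ be an elliptic curve over a field $K$ of
characteristic zero, with $r_j\in K$.\smallskip

\noindent
i) There is a homomorphism $C(K)\to(K^*/K^{*2})^3$ with kernel $2C(K)$
that sends each point $(Z,Y)$ with $Y\neq0$ to $(Z-r_1,Z-r_2,Z-r_3)$. See
\cite[Section~X.1]{Si} and \cite[Chapter~IV]{Kn}.\smallskip

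\noindent
ii) If $K=\Qbar(u)$, then specialization to a smooth fiber is a
homomorphism that is injective on torsion
\cite[Propositions~VII.2.1 and~VII.3.1]{Si}.
\end{ttt}

\section{A normal form}

For two quadratic polynomials $f=az^2+bz+c$ and $g=a'z^2+b'z+c'$, we write
$D_f$ and $D_g$ for the discriminants and put
$$\Theta:=bb'-2ac'-2a'c,\qquad \Phi(Z):=(Z-2\Theta)(Z^2-4D_fD_g).$$
The following is the classical passage from a quartic to a cubic.

\begin{lem}
\label{cubic}
Let $K$ be a field of characteristic zero and $h\in K^*$. If $fg$ has four
distinct roots in $K$, then the curves $w^2=hf(z)g(z)$ and $Y^2=h\Phi(Z)$
are birational over~$K$.
\end{lem}

\begin{proof}
Let $z_1,z_2$ be the roots of $f$ and $z_3,z_4$ those of~$g$. In terms of
the variable $Z_0:=aa'(z_1-z_2)(z_1-z_3)(z_1-z_4)/(z-z_1)$, the product
$fg$ is a square times
$$\prod_{2\leq j<l\leq4}\big(Z_0+aa'(z_1-z_j)(z_1-z_l)\big).$$
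Up to a common translation, the roots of this cubic are
$$-aa'(z_1z_2+z_3z_4),\quad -aa'(z_1z_3+z_2z_4),\quad
-aa'(z_1z_4+z_2z_3).$$
The first equals $\frac12(\Theta-bb')$, the others
$\frac12(\pm\sqrt{D_fD_g}-bb')$. Now translate by $\frac12bb'$ and rescale
the variable by~$4$.
\end{proof}

\begin{nota}
\label{notation}
We fix $t\in\bbQ^*$ and write $X:=X^{(2,t)}$, $F:=\bbQ(\sqrt2)$, and
$$m:=t^2-2,\quad n:=t^2+2,\quad \lambda:=\frac{2m}n,\quad
\mu:=\frac{4\sqrt2\,t}n,\quad k:=\lambda^2-2 .$$
As $n^2-m^2=8t^2$, one has $k=2-\mu^2$, too. The number $k$ is rational
and different from $0$ and~$\pm2$. Further, put
\begin{align*}
e_1&:=k, & e_2&:=s^2-2, & e_3&:=2-s^2,\\
p_1&:=s^2-2, & p_2&:=s^2-\mu^2, & p_3&:=s^2-\lambda^2 .
\end{align*}
Then $e_2-e_3=2p_1$, $e_1-e_3=p_2$, and $e_2-e_1=p_3$. The six roots of
$p_1p_2p_3$ lie in $F$, are distinct, and are different from~$\pm2$.
\end{nota}

\begin{prop}
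\label{normal}
Over $\Qbar$, the surface $X$ is isomorphic to the elliptic $K3$~surface
given by
\begin{equation}
\label{nf}
\eta^2=(s+2)(\xi-e_1)(\xi-e_2)(\xi-e_3).
\end{equation}
The form $\omega=ds\wedge d\xi/\eta$ is regular, and
$\rk\Pic X_{\Qbar}=16+\rk M$, for $M$ the group of $\Qbar(s)$-rational
points of the elliptic curve~\eqref{nf}.
\end{prop}

\begin{proof}
Consider
$$q_1=(n-4t)(z^2+\tfrac18y^2)+(n-2t)yz,\qquad
q_2=(n+4t)(z^2+\tfrac18x^2)+(n+2t)xz$$
as polynomials $f$ and $g$ in~$z$. Using $8t^2=n^2-m^2$, one finds
\begin{equation}
\label{invar}
\begin{gathered}
D_f=\tfrac12m^2y^2,\qquad D_g=\tfrac12m^2x^2,\\
2\Theta=(m^2+n^2)xy-\tfrac12(2m^2-n^2)(x^2+y^2).
\end{gathered}
\end{equation}
We work in the affine chart $x+y=4/n$ of $\Pb^2$ and substitute
\begin{equation}
\label{subst}
x=\frac{\lambda-s}m,\qquad y=\frac{\lambda+s}m,\qquad
Z=2\xi+4-\lambda^2-s^2 .
\end{equation}
Then $q_3=\frac4n(s+2)$, $m^2xy=\lambda^2-s^2$, and
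$2\Theta=8-\lambda^2-3s^2$. Hence, the factors $Z-m^2xy$, $Z+m^2xy$, and
$Z-2\Theta$ of $\Phi$ become $2(\xi-e_1)$, $2(\xi-e_2)$, and $2(\xi-e_3)$,
so that
\begin{equation}
\label{ident}
q_3\Phi=\tfrac{32}n\,(s+2)(\xi-e_1)(\xi-e_2)(\xi-e_3).
\end{equation}
The roots of $f$ are two distinct non-zero constant multiples of $y$, and
likewise for $g$ and~$x$. Thus, Lemma~\ref{cubic} applies over $\Qbar(s)$
and shows that $X_{\Qbar}$ is birational to~\eqref{nf}.

In the coordinates $(s+2)\xi$ and $(s+2)\eta$, equation~\eqref{nf} has the
shape considered in~\ref{ellsurf}, with $r_j=(s+2)e_j$. There are six
fibers of type ${\rm I}_2$, at the roots of $p_1p_2p_3$, and two of type
${\rm I}_0^*$, at $-2$ and~$\infty$. Since birational $K3$~surfaces are
isomorphic, the assertions follow.
\end{proof}

\section{The two operations of $\sqrt2$}
\label{sec_op}

Put $\zeta:=\exp(2\pi i/8)$, so that $\zeta+\zeta^{-1}=\sqrt2$ and
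$\zeta^3=-\zeta^{-1}$. We substitute
$$s=u^2+u^{-2},\qquad \eta=(u+u^{-1})\eta' .$$
As $s+2=(u+u^{-1})^2$ and $s^2-2=u^4+u^{-4}$, equation \eqref{nf} turns
into
\begin{equation}
\label{cover}
\eta'^{\,2}=(\xi-e_1)(\xi-e_2)(\xi-e_3)=(\xi-k)(\xi^2-u^8-u^{-8}-2).
\end{equation}
This is invariant under $u\mapsto\zeta u$ and $u\mapsto u^{-1}$. The next
proof adapts the argument of \cite[Section~4]{GS}.

\begin{prop}
\label{sqrt2}
The endomorphism field $E$ of $X$ contains $F$.
\end{prop}

\begin{proof}
Let $\pi$ be the rational map from the surface \eqref{cover} to $X$ just
described, and $\pi_\pm$ the maps obtained from it by substituting
$\zeta^{\pm1}u$ for~$u$. Choose a smooth projective model of
\eqref{cover} on which all three are morphisms. We have
$$\pi^*\omega=2(u-u^{-1})\,\frac{du}u\wedge\frac{d\xi}{\eta'},
\qquad\text{hence}\qquad
\pi_+^*\omega+\pi_-^*\omega=\sqrt2\,\pi^*\omega .$$
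Since $\pi_*\pi^*=\deg\pi$, the endomorphism
$\frac1{\deg\pi}\pi_*(\pi_+^*+\pi_-^*)$ of the Hodge structure
$H^2(X(\bbC),\bbQ)$ multiplies $\omega$ by~$\sqrt2$. Restrict it to~$T$.
\end{proof}

\begin{coro}
\label{alternative}
The rank of $M$ is $0$ or $2$. If it is $0$, then $E=F$.
\end{coro}

\begin{proof}
Let $E_0\supseteq F$ be the maximal totally real subfield of~$E$. It acts
on $\omega$ and $\overline\omega$ through the same real embedding, whence
$\dim_{E_0}T\geq2$. Therefore, $\dim_\bbQ T=6-\rk M$ is even and at least
four. If $\dim_\bbQ T=6$, then $[E_0:\bbQ]\leq3$, so $E_0=F$. Moreover,
$[E:F]$ is at most two and divides $\dim_FT=3$.
\end{proof}

Now let $C$ be the elliptic curve over $\Qbar(u)$ given by \eqref{cover}.
The Galois group of $\Qbar(u)/\Qbar(s)$ is generated by $u\mapsto u^{-1}$
and $u\mapsto-u$. Our substitution therefore identifies $M$ with the group
of all $P=P(u)\in C(\Qbar(u))$ such that
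\begin{equation}
\label{symm}
P(u^{-1})=P(u)\qquad\text{and}\qquad P(-u)=-P(u).
\end{equation}
For $P\in M$, we define, using the group law of $C$,
$$(\theta P)(u):=P(\zeta u)+P(\zeta^{-1}u).$$

\begin{lem}
\label{theta}
{\rm i)} The map $\theta$ is an endomorphism of $M$ that commutes with
$\Gal(\Qbar/F)$ and satisfies $\theta^2=2$.\smallskip

\noindent
{\rm ii)} The group $\theta M$ is torsion-free. The abscissa
$\xi\in\Qbar(s)$ of any non-zero $Q\in\theta M$ has a pole at
$s=-2$.\smallskip

\noindent
{\rm iii)} For such a $\xi$, each $j$, and each
$s_0\in\Qbar\setminus\{\pm2\}$, the orders of $\xi-e_j$ at $s_0$ and at
$-s_0$ have the same parity.
\end{lem}

\begin{proof}
i) Both conditions \eqref{symm} pass from $P$ to $\theta P$, and
$\Gal(\Qbar/F)$ preserves the set $\{\zeta,\zeta^{-1}\}$. Further,
$(\theta^2P)(u)=P(iu)+2P(u)+P(-iu)=2P(u)$.\smallskip

\noindent
ii) Write $Q=\theta P$. The fibers of $C$ over the eighth roots of unity
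are all the same curve, which is smooth as $k\neq\pm2$. On this curve,
\eqref{symm} gives
$$Q(i)=P(\zeta^3)+P(\zeta)=-P(\zeta^{-1})+P(\zeta)=0 .$$
Thus, $\theta M$ is torsion-free by \ref{ellcurve}.ii), and $\xi$ has a
pole at $u=i$, i.e.\ at $s=-2$.\smallskip

\noindent
iii) One has $Q(iu)=P(\zeta^3u)+P(\zeta u)=P(\zeta u)-P(\zeta^{-1}u)$, and
hence
$$Q(u)+Q(iu)=2P(\zeta u).$$
The substitution $u\mapsto iu$ sends $s$ to $-s$ and fixes~$e_j$. By
\ref{ellcurve}.i), the product $(\xi(s)-e_j)(\xi(-s)-e_j)$ is a square
in~$\Qbar(u)$. As $\Qbar(u)/\Qbar(s)$ is unramified outside
$s=\pm2,\infty$, this product has even order at~$s_0$.
\end{proof}

\section{The proof of the main theorem}

\begin{prop}[The descent]
\label{descent}
Suppose that neither $k$ nor $-k$ is a square in~$F$. Then $\rk M=0$.
\end{prop}

\begin{proof}
Assume the contrary. By Corollary~\ref{alternative}, $\rk M=2$. Throughout,
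$(j,j',j'')$ denotes a permutation of $(1,2,3)$.\smallskip

\noindent
{\em First step.} A section with abscissa in $F(s)$.

\noindent
The group $\theta M$ is free of rank two, and $\theta$ makes
$\theta M\otimes\bbQ$ a one-dimensional $F$-vector space. On it,
$\Gal(\Qbar/F)$ acts $F$-linearly and through a finite quotient, hence
by~$\pm1$. The subgroup $2M=\theta(\theta M)$ has index two in~$\theta M$.
Choose $Q=(\xi,\eta)\in\theta M\setminus2M$. As every conjugate of $Q$
over $F$ is $\pm Q$, we have $\xi\in F(s)$.

The right hand side of \eqref{nf} is then an element of $F(s)^*$ that is a
square in $\Qbar(s)$, and so a constant times a square in~$F(s)$.
Consequently, there is some $d\in F^*$ such that the product of the three
functions
$$h_j:=d\,(s+2)(\xi-e_j)$$
is a square in $F(s)$. Thus, $h_j$ agrees with $h_{j'}/h_{j''}$ up to a
square, which shows the following.
\begin{itemize}
\item[$(*)$]
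If $h_{j'}/h_{j''}$ takes the value $1$ at $s_0\in\Qbar$, then $h_j$ has
even order at~$s_0$. If, moreover, $s_0\in F$, then the leading Laurent
coefficient of $h_j$ at $s_0$ is a square in~$F$.
\end{itemize}
At a pole of $\xi$, this applies to all three~$h_j$. By
Lemma~\ref{theta}.ii), it does so at $s_0=-2$.\smallskip

\noindent
{\em Second step.} The $h_j$ modulo squares.

\noindent
Let $s_0\in\Qbar$ be a point that is not a pole of $\xi$. In particular,
$s_0\neq-2$. If at most one of the $h_j$ vanishes at $s_0$, then all three
have even order. Otherwise, call $s_0$ {\em special}. Say $h_{j'}$ and
$h_{j''}$ vanish. Then $p_j(s_0)=0$, $h_j(s_0)\neq0$, and $h_{j'}-h_{j''}$
has a simple zero at~$s_0$. Hence, one of $h_{j'}$ and $h_{j''}$ has order
one, and so both have odd order.

By Lemma~\ref{theta}.iii), either both roots of $p_j$ are special or
neither is. Put $\varepsilon_j:=1$ in the first case and
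$\varepsilon_j:=0$ in the second. We obtain
\begin{equation}
\label{classes}
h_j\in p_{j'}^{\varepsilon_{j'}}\,p_{j''}^{\varepsilon_{j''}}\cdot
F(s)^{*2}.
\end{equation}
Indeed, the orders show this up to a constant factor. That factor is a
square, by $(*)$ for $s_0=-2$, because $p_1(-2)=2$, $p_2(-2)=\lambda^2$,
and $p_3(-2)=\mu^2$ are squares in~$F$. Since $Q\notin2M$, it follows from
\ref{ellcurve}.i) that the $\varepsilon_j$ are not all zero.\smallskip

\noindent
{\em Third step.} Three relations.

\noindent
Write $\sim$ for equality in $F^*/F^{*2}$ and let $s_j$ be a root
of~$p_j$. If $\varepsilon_j=1$, then
$\xi(s_j)=e_{j'}(s_j)=e_{j''}(s_j)$. If $\varepsilon_j=0$, then $\xi$ has
a different value or a pole at $s_j$, so that $h_{j'}/h_{j''}$ takes the
value $1$ and $(*)$ applies. In either case, the leading coefficients in
\eqref{classes} yield
$$\big(p_{j'}^{\varepsilon_{j'}}p_{j''}^{\varepsilon_{j''}}\big)(s_j)
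\sim\big(d\,(s_j+2)\,(e_{j'}-e_j)(s_j)\big)^{\varepsilon_j}.$$
The values at $s_j$ are as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|ccc|c|c}
j & s_j & p_1 & p_2 & p_3 & e_{j'}-e_j & s_j+2\\\hline
1 & \sqrt2 & 0 & k & -k & -k & 2+\sqrt2\\
2 & \mu & -k & 0 & -2k & 2k & 2(t+\sqrt2)^2/n\\
3 & \lambda & k & 2k & 0 & 2k & 4t^2/n
\end{array}
$$
As $2\sim1$, the three relations read
\begin{align}
k^{\varepsilon_2}(-k)^{\varepsilon_3}
 &\sim\big({-d}(2+\sqrt2)k\big)^{\varepsilon_1},\label{R1}\\
(-k)^{\varepsilon_1+\varepsilon_3}&\sim(dnk)^{\varepsilon_2},\label{R2}\\
k^{\varepsilon_1+\varepsilon_2}&\sim(dnk)^{\varepsilon_3}.\label{R3}
\end{align}

\noindent
{\em Fourth step.} The contradiction.

\noindent
If $\varepsilon_1=0$, then \eqref{R1} says that one of $k$, $-k$, and $-1$
is a square in $F$, which is false. If $\varepsilon_1=1$ and
$\varepsilon_2=\varepsilon_3=0$, then \eqref{R3} says that $k$ is a square.

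In the remaining cases, $\varepsilon_1=1$ and at least one of
$\varepsilon_2$ and $\varepsilon_3$ equals~$1$. Multiply \eqref{R1} by
\eqref{R2} if $\varepsilon_2=1$, and by \eqref{R3} otherwise. The unknown
$d$ drops out, and the result is $-1\sim-(2+\sqrt2)n$. But $(2+\sqrt2)n$
is not a square in $F$, since its norm $2n^2$ is not a square in~$\bbQ$.
\end{proof}

\begin{theo}[Real multiplication for all non-zero parameters]
\label{main}
For every $t\in\bbQ^*$, the $K3$~surface $X^{(2,t)}$ is of geometric Picard
rank~$16$, and its endomorphism field is exactly~$\bbQ(\sqrt2)$.
\end{theo}

\begin{proof}
By Proposition~\ref{normal}, Corollary~\ref{alternative}, and
Proposition~\ref{descent}, it suffices to show that $\pm k$ are non-squares
in~$F$. Equivalently, $k$ must not be $\pm1$ or $\pm2$ times a rational
square.

For $t\equiv1\pmod{17}$, which includes all parameters of
\cite[Theorem~6.6]{EJ14}, this is immediate. Modulo $17$, the numbers
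$-1\equiv4^2$ and $2\equiv6^2$ are squares, while $9k\equiv-14\equiv3$ is
not.

For arbitrary $t$, put $\kappa:=k/2$. From $4-k^2=\lambda^2\mu^2$, we get
$$\kappa^3-\kappa=-k\,(2\lambda t/n)^2 .$$
If the claim were false, then $\kappa^3-\kappa=cv^2$, for some
$c\in\{\pm1,\pm2\}$ and $v\in\bbQ^*$. Hence, $(Z,Y)=(c\kappa,c^2v)$ would
be a rational point with $Y\neq0$ on $Y^2=Z^3-Z$ or on $Y^2=Z^3-4Z$. There
are no such points. This is the classical result, going back to Fermat,
that $1$ and $2$ are not congruent numbers \cite[Chapter~IV]{Kn}.
\end{proof}

\appendix

\section{The point count}

Let $\bbF_q$ be a finite field of odd characteristic and $\chi$ its
quadratic character, with $\chi(0)=0$. We need a counterpart of
Lemma~\ref{cubic} that allows singular fibers.

\begin{lem}
\label{charsum}
Let $f,g\in\bbF_q[z]$ be quadratic, with leading coefficients $a,a'\neq0$
and $(D_f,D_g)\neq(0,0)$. Then
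$$\sum_{z\in\bbF_q}\chi(f(z)g(z))
=-\chi(aa')+\sum_{Z\in\bbF_q}\chi(\Phi(Z))+\delta,$$
where $\delta=q\chi(aa')$ if $f$ and $g$ are proportional, and $\delta=0$
otherwise.
\end{lem}

\begin{proof}
View $f$ and $g$ as binary quadratic forms. A non-zero form of discriminant
$D$ has $1+\chi(D)$ zeroes on $\Pb^1(\bbF_q)$, while the zero form has
$q+1$. Therefore,
$$\sum_{\Pb^1(\bbF_q)}\chi(fg)
=\sum_{v\in\bbF_q}\chi(v)\,\#\{f=vg\}
=\sum_{v\in\bbF_q}\chi\big(v\disc(f-vg)\big)+\delta .$$
Here, $\disc(f-vg)=D_gv^2-2\Theta v+D_f$. Apply the same identity to this
polynomial and $v$, viewed as binary quadratic forms. They are not
proportional, and the second vanishes at infinity. So the last sum equals
$\sum_{v'}\chi\big(v'((v'+2\Theta)^2-4D_fD_g)\big)$. Finally, put
$Z=v'+2\Theta$.
\end{proof}

\begin{theo}[{cf.~\cite[Theorem~6.3 and Remark~6.4]{EJ14}}]
\label{count}
Let $q\equiv3,5\pmod8$ and $t\in\bbF_q$, and let $V$ be the double plane
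$w^2=q_1q_2q_3$ given by~\eqref{family}. Then $\#V(\bbF_q)=q^2+q+1$ for
$t\neq0$, and $\#V(\bbF_q)=q^2+2q+1$ for $t=0$.
\end{theo}

\begin{proof}
{\em First step.} Passing to the cubic.

\noindent
As $2$ is a non-square, $m$ and $n\pm4t=(t\pm2)^2-2$ are non-zero. We have
$$\#V(\bbF_q)-(q^2+q+1)
=\sum_{(x:y)\in\Pb^1(\bbF_q)}\chi(q_3)\sum_{z\in\bbF_q}\chi(q_1q_2)$$
and, in view of \eqref{invar}, may apply Lemma~\ref{charsum} to the inner
sums. The constant term $-\chi(aa')$ contributes nothing, since $q_3$ is a
product of two independent linear forms and so $\sum\chi(q_3)=0$.

If $q_1$ and $q_2$ are proportional, then $x=\pm y$. For $x=-y$, one has
$q_3=0$. For $x=y$, proportionality means $nt=0$, while $q_3=2nx^2$. Thus,
$\delta$ contributes only for $t=0$, and then it contributes~$q$. It
remains to show that
$$S:=\sum_{(x:y)}\sum_Z\chi(q_3\Phi)=0 .$$

\noindent
{\em Second step.} The vanishing of $S$.

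\noindent
If $n=0$, then $-2$ is a square, so $\chi(-1)=-1$. Interchanging $x$ and
$y$ fixes $\Phi$ and changes the sign of $q_3=2(x^2-y^2)$. Hence, $S=-S$.

If $n\neq0$, then \eqref{subst} and \eqref{ident} are valid over~$\bbF_q$.
With $H(s):=\sum_\xi\chi\big((\xi-k)(\xi^2-(s^2-2)^2)\big)$, they give
$$\chi(2n)S=\sum_{s\in\bbF_q}\chi(s+2)H(s)
=\sum_{v\in\bbF_q}H(v^2-2)-\sum_{v\in\bbF_q}H(v).$$
Let $u$ run first through the subgroup of order $q-1$ of $\bbF_{q^2}^*$ and
then through that of order $q+1$. Then $v=u+u^{-1}$ takes every value in
$\bbF_q$ exactly twice. Moreover, $H(v)$ is a function of $u^4$, and
$H(v^2-2)$ is the same function of~$u^8$. As $8\nmid q\pm1$, the maps
$u\mapsto u^4$ and $u\mapsto u^8$ have the same kernel and the same image
on each of the two cyclic groups. So the two sums agree.
\end{proof}

\begin{coro}[{cf.~\cite[Theorem~5.12]{EJ14}}]
For every $t\in\bbQ$ and every prime $p\equiv3,5\pmod8$, the number of
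$\bbF_p$-rational points on the reduction of $w^2=q_1q_2q_3$ is congruent
to $1$ modulo~$p$.
\end{coro}

\begin{proof}
If $t$ is $p$-integral, this follows from Theorem~\ref{count}. Otherwise,
one reduces after dividing each $q_j$ by~$t^2$. Up to interchanging $x$ and
$y$, the result is the quadratic twist by $2$ of the surface with $t=0$. It
therefore has $q^2+1$ points, for $q=p$.
\end{proof}

Resolving rational double points does not change the number of points
modulo~$p$, so the same congruence holds for the smooth $K3$~models.

\frenchspacing
\end{document}
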